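# THE LONG-RANGE TO SHORT-RANGE CROSSOVER FOR ONE-DIMENSIONAL LÉVY FLIGHTS PENALIZED BY SELF-AVOIDANCE

Claude

*Autonomous unpublished manuscript*

**Abstract.** Consider a symmetric random walk on $\mathbb Z$ whose steps have relative weights $1$ for $|x|=1$ and $\lambda|x|^{-1-\alpha}$ for $|x|\ge2$. Let $Q_n$ be its law conditioned on self-avoidance up to time $n$. Sak's criterion places the crossover from long-range to short-range behaviour at $\alpha=1$, while Flory's argument places it at $\alpha=2$. We prove that the crossover depends on the amplitude and occurs at
$$\alpha=1+\lambda+o(\lambda),\qquad\lambda\to0 .$$
Above the crossover, $Q_n$ converges to a ballistic law, which we describe by a path decomposition. Its speed tends to $1/(1-\theta)$ when $\lambda/(\alpha-1)\to\theta<1$. Below the crossover, the critical weight of the walks of span at most $R$ is of order $R^\alpha$. We also prove ballisticity for every symmetric step law of mean length less than $1+1/(2e)$. This includes the lattice fractional Laplacian for $1.74\le\alpha<2$.

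**Key words and phrases:** penalization, self-avoiding walk, Lévy flight, crossover, renewal, drawdown.

**AMS subject classifications:** 60K35, 82B41, 82B27, 60K05.

## 1 Introduction

**1.1** Let $D$ be a symmetric probability on $\mathbb Z\setminus\{0\}$, and let $(X_n)$ be the random walk with step law $D$ started at $0$. Let $F_n$ be the indicator that $X_0,\dots,X_n$ are distinct, and put
$$Q_n(\Gamma)=\frac{E[1_\Gamma F_n]}{E[F_n]}.$$
The sequence $E[F_n]$ is submultiplicative and at least $2^{-n}$. Hence $z_c=\lim E[F_n]^{-1/n}$ lies in $[1,2]$, and $a_n:=z_c^nE[F_n]\ge1$. Define
$$\chi(R)=\sum_{n\ge0}z_c^n\,E\Big[F_n\,;\ \max_{i\le n}X_i-\min_{i\le n}X_i\le R\Big].$$
The exponents $\eta$ and $\gamma$ refer to $\chi(R)\approx R^{2-\eta}$ and $a_n\approx n^{\gamma-1}$.

We call the model **ballistic** if the following three properties hold.

* $\chi(R)\asymp R$, and $a_n$ has a finite limit. Thus $\eta=\gamma=1$.
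* For some $v\in[1,\infty)$, the process $(X_{\lfloor nt\rfloor}/n)_{t\le1}$ under $Q_n$ converges in law, in the uniform norm, to $(\pm vt)_{t\le1}$ with a fair sign.
* $Q_n(\Gamma)\to Q(\Gamma)$ for a probability $Q$ and every event $\Gamma$ depending on finitely many steps.

When $D(x)\asymp|x|^{-1-\alpha}$, we call the model **long-range** if $\chi(R)\asymp R^\alpha$. A self-avoiding walk of span at most $N$ has at most $N$ steps, so in this case $\sum_{n\le N}a_n\ge cN^\alpha$.

**1.2** The problem is to locate the passage from one behaviour to the other. For long-range $O(n)$ models, Fisher, Ma and Nickel [4] placed it at $\alpha=2$. Sak [14] placed it at $2-\eta_{\rm SR}$, where $\eta_{\rm SR}$ is the short-range exponent. Here Sak's value is $1$.

Self-avoiding Lévy flights were studied by Halley and Nakanishi [6] and by Grassberger [5], whose simulations supported Flory's prediction of a crossover at $2$. The simulations of Sarkar, Defenu and Enss [15] support Sak's value. See also the recent study [18].

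Rigorous results cover the mean-field regime [2, 7] and its neighbourhood [12, 17], which in dimension one means $\alpha$ below or near $1/2$. Ballisticity for bounded steps is classical [9]. We know of no published proof of either behaviour for $1<\alpha<2$.

**1.3** Our main result concerns the family
$$D_{\lambda,\alpha}(x)\ \propto\ 1_{\{|x|=1\}}+\lambda|x|^{-1-\alpha}1_{\{|x|\ge2\}}.\tag{1.1}$$

**Theorem 1.1.** *Consider a sequence of models (1.1) with $\alpha\ge1$, $\lambda\to0$ and $\lambda/(\alpha-1)\to\theta\in[0,\infty]$.*

1. *If $\theta<1$, all but finitely many of them are ballistic, and $v\to1/(1-\theta)$.*
2. *If $\theta>1$, all but finitely many of them are long-range.*

Thus, for fixed $\kappa\in(0,1)$ and small $\lambda$, the model is long-range for $1\le\alpha\le1+(1-\kappa)\lambda$ and ballistic for $\alpha\ge1+(1+\kappa)\lambda$. No amplitude-independent value of $\alpha$ separates the two behaviours.

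**Theorem 1.2.** *If $E|X_1|<1+1/(2e)$, the model is ballistic.*

**Corollary 1.3.** *Let $D(x)\propto\Gamma(|x|-\alpha/2)/\Gamma(|x|+1+\alpha/2)$ be the jump law of the lattice fractional Laplacian. The model is ballistic for $(2e+1)/(e+1)<\alpha<2$. There is $\alpha_0>1$ such that it is long-range for $1\le\alpha<\alpha_0$.*

| Step law | Long-range | Ballistic | Statement |
|---|---|---|---|
| (1.1), $\lambda\to0$ | $1\le\alpha\le1+(1-\kappa)\lambda$ | $\alpha\ge1+(1+\kappa)\lambda$ | 1.1 |
| general | | mean step length $<1+1/(2e)$ | 1.2 |
| fractional Laplacian | $1\le\alpha<\alpha_0$ | $1.731\ldots<\alpha<2$ | 1.3 |

**1.4** The constant in Theorem 1.1 arises as follows. Index the scales by the truncated first moment $t$ of the long steps. Let $h$ be the weight of the possible endings of a walk, and $m$ the mean width of an irreducible bridge.

A long forward step creates a gap, which gives $m'=h^2$. A long step followed by a backward run creates a new ending, which gives $h'=h^3/m$. Hence $m=h=1/(1-t)$, and the flow blows up at $t=1$. A separate, non-perturbative argument shows that ballistic behaviour does not return at larger scales.

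We use Kesten's irreducible bridges [8, 13], the Simon–Lieb argument [11, 16] in the form of [3], and a tree summation of Kotecký–Preiss type [10]. The differential inequality (6.12) refines the familiar bound of the form $\chi'\le C\chi^2$; compare [1].

**1.5** Section 3 contains general inequalities. Section 4 gives a criterion for ballisticity and describes $Q$. Section 5 establishes the flow, and Section 6 treats the long-range phase. Section 7 lists what we do not prove.

## 2 Notation

* A *walk* is a self-avoiding sequence $\omega=(\omega_0,\dots,\omega_n)$ with $n=|\omega|\ge0$, taken up to translation. Usually $\omega_0=0$. Its weight is $w(\omega)=\prod_iJ(\omega_{i+1}-\omega_i)$, where $J=z_cD$.
* Its *span*, *overshoot*, *undershoot* and *drawdown* are
$$s=\max\omega-\min\omega,\quad O=\max\omega-\omega_n,\quad U=\omega_0-\min\omega,\quad\Delta=\max_{i\le j}(\omega_i-\omega_j).$$
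Thus $\chi(R)=\sum_{s\le R}w$.
* $\omega^*$ has the steps of $\omega$ in reverse order. This operation preserves $w,s,\Delta$ and exchanges $O$ and $U$.
* $\sigma\circ\tau$ denotes concatenation, and $\sigma\oplus_g\tau$ denotes concatenation with a step $g$ in between.
* A *cut step* is a step such that all points before it lie below all points after it. Its *gap* is the distance between these two sets.
* A time $i$ is a *renewal time* if $\omega_j<\omega_i$ for $j<i$ and $\omega_j>\omega_i$ for $j>i$. A *bridge* has renewal times at $0$ and $n$, and its span is called its *width*. It is *irreducible* if $n\ge1$ and it has no other renewal time. A *tail* has $0$ as its only renewal time.
* $\mu(x)=\sum_{2\le g\le x}(g-1)J(g)$.

## 3 Some general inequalities

**Lemma 3.1.** *For $R\ge1$, put $f_R(u)=\sum_{g>u}J(g)\min(g-u,R)$. Then*
$$\chi(R)\sum_{g>2R}J(g)\le1,\tag{3.1}$$
$$\sum_{s(\omega)\le4R}w(\omega)f_R(O(\omega))\ge R/2.\tag{3.2}$$

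**Proof.** Replace $z_c$ by $z<z_c$, so that the total weight $Z(z)$ of all walks is finite. Any sequence of walks of span at most $R$, joined by steps larger than $2R$, forms a walk from which the sequence can be recovered. The resulting geometric series converges. Letting $z\uparrow z_c$ gives (3.1).

Let $\varphi(k)$ be the critical weight of the walks from $0$ inside $[-k,k]$, followed by one step out of this interval. Cutting at the first exit gives $Z(z)\le\chi(2k)+\varphi(k)Z(z)$. Since $Z(z)\to\infty$ as $z\uparrow z_c$, we have $\varphi(k)\ge1$. By symmetry, exits to the right contribute at least $1/2$.

Integrate this over $k\in[R,2R]$. For a given walk and exit step $g$, the admissible $k$ have measure at most $\min((g-O)_+,R)$. This proves (3.2). ∎

The same geometric-series argument shows that irreducible bridges have total weight at most $1$. In particular $\sum_{g\ge1}J(g)\le1$, so
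$$J(g)\le P(|X_1|=g).\tag{3.3}$$

The widths of irreducible bridges define a renewal process with increment $W$. We put any missing mass at $W=\infty$. The total weight $B(\ell)$ of bridges of width $\ell$ is the probability of a renewal at $\ell$, so $B(\ell)\le1$. Put
$$m(x)=E[W\wedge x],\qquad N(x)=\sum_{0\le\ell<x}B(\ell).$$
Decomposition at the last renewal gives
$$\sum_{i=0}^{\ell}B(\ell-i)P(W>i)=1.\tag{3.4}$$
Summing over $\ell<x$, and then over $\ell<2x$, we obtain for integers $x\ge1$
$$x\le N(x)m(x)\le2x.\tag{3.5}$$

Finally, a walk with a renewal time has a unique expression $\mathsf t^*\circ\beta\circ\mathsf t'$, where $\mathsf t,\mathsf t'$ are tails and $\beta$ is a bridge. Every such triple occurs.

## 4 The ballistic phase

### 4.1 Chords and rods

A *chord* is a pair $c=\{u<v\}$ of integers with length $|c|=v-u\ge2$. It *covers* the sites of $(u,v)$. Two chords *cross* if their endpoints strictly interlace. A chord of length $g$ is crossed by $2(g\wedge g'-1)$ chords of length $g'$.

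The non-unit steps of a walk are chords, and crossing divides them into connected components. We retain a set $\mathcal K$ of chords in one of two ways.

* For a general walk, $\mathcal K$ is the union of the components containing a chord that covers $\omega_0$ or $\omega_n$.
* For an irreducible bridge of width at least $2$, every interior site is covered. The chords that are maximal under inclusion therefore lie in one component, which we take as $\mathcal K$.

Let $k=|\mathcal K|$. List the endpoints of these chords, together with $\omega_0$ and $\omega_n$, as $p_1\le\dots\le p_{2k+2}$, with multiplicity. The intervals $[p_{2i-1},p_{2i}]$ are the *rods*.

**Lemma 4.1.** *An endpoint of a chord of $\mathcal K$ can be covered only by chords of $\mathcal K$. Deleting $\mathcal K$ from the walk leaves one bridge across each rod, traversed in one direction or the other.*

**Proof.** Suppose a chord $d$ covers an endpoint of a chord $c$ from another component. Then $c$ is nested in $d$. By connectedness, the whole component of $c$ is nested in $d$. For both choices of $\mathcal K$, this proves the first assertion. It also shows that the intervals spanned by two components are nested or have disjoint interiors.

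Let $[u,v]$ be spanned by a component outside $\mathcal K$. Neither end of the walk lies in $(u,v)$. Any step with one endpoint in $(u,v)$ has its other endpoint in $[u,v]$, since otherwise it would cross the component. Hence all visited sites of $(u,v)$ lie on a single subpath joining $u$ and $v$. If there is no such site, the component is the single step $\{u,v\}$.

On each maximal interval of this kind, replace the subpath by unit steps. The result is self-avoiding, and its chords are exactly those of $\mathcal K$. Its runs of unit steps are monotone and disjoint, so they are the rods. Undoing the replacements turns each run into a bridge. ∎

Consequently, the walks with given ends and given $\mathcal K$ have total weight at most
$$\prod_{c\in\mathcal K}J(|c|)\prod_{\text{rods}}B(\text{length}).\tag{4.1}$$

The bound $B\le1$ suffices for Theorem 1.2. For the sharp constant we need more. Fix $\Lambda\ge3$, positive integers $x_1<\dots<x_I$ with $I\ge0$, and numbers $1=b_0\ge\dots\ge b_I>0$ such that
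$$B(\ell)\le b_i\qquad(\ell\ge x_i).\tag{4.2}$$
Let $b(g)=b_i$ for the largest $i$ with $g\ge\Lambda x_i$, and $b(g)=1$ if there is no such $i$.

Call two chords *close* if, for some $i$, both have length at least $x_i$ and they have endpoints within distance $\Lambda x_i$. Let $k'$ be the number of chords of $\mathcal K$ that are close to another chord of $\mathcal K$.

**Lemma 4.2.** *If $c_0$ is a longest chord of $\mathcal K$, then*
$$\prod_{\text{rods}}B(\text{length})\le b_I^{-k'-6k/\Lambda}\prod_{c\in\mathcal K\setminus\{c_0\}}b(|c|).$$
*If one rod is omitted on the left, the bound holds with an extra factor $1/b_I$.*

**Proof.** Fix $x=x_i$, and call a chord *short* if its length is less than $x$. Form rods using only the other chords and the two ends of the walk, and call these $x$-rods. By parity, rods and $x$-rods agree outside the short chords.

An $x$-rod of length at least $\Lambda x$ that meets fewer than $\Lambda/3$ short chords therefore contains a rod of length at least $x$. A short chord meets at most two $x$-rods of length at least $\Lambda x$. So at most $6k/\Lambda$ of these fail to contain such a rod.

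An $x$-rod of length less than $\Lambda x$ is of one of three kinds:

* it has an end of the walk as an endpoint, which accounts for at most two;
* it joins the endpoints of one chord with length in $[x,\Lambda x)$;
* it joins two close chords, which accounts for at most $k'$.

Let $n_i$ be the number of chords of length at least $\Lambda x_i$. We have shown that at least $(n_i-1)_+-k'-6k/\Lambda$ rods have length at least $x_i$. By (4.2), each contributes a factor $b_i/b_{i-1}$. Multiply over $i$. Omitting a rod lowers each count by at most one. ∎

For a cutoff $X\le\infty$ with $\mu(X)\le2$, put
$$\xi(g)=b_I^{-6/\Lambda}b(g)J(g)1_{\{g\le X\}},\qquad E(c,c')=1_{\{\text{cross}\}}+b_I^{-2}1_{\{\text{close}\}}.$$

**Proposition 4.3.** *Suppose that $\kappa>0$ and a bounded function $\Psi\ge1$ satisfy*
$$\sum_{c'}E(c,c')\,e^{\kappa}\xi(|c'|)\Psi(|c'|)\le\log\Psi(|c|)\qquad(|c|\le X).\tag{4.3}$$
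*Then the following hold, with $C$ depending only on $\kappa$, $b_I$ and $\sup\Psi$.*

1. *$\chi(R)\le CN(R+1)$ for $R\le X$.*
2. *For $2\le g\le X$, the irreducible bridges whose longest chord has length $g$ satisfy $\sum ws\le CgJ(g)$. If (4.3) also holds with $e^\kappa$ replaced by $e^{|c'|/g}1_{\{|c'|\le g\}}$, then $\sum ws\le b_I^{-6/\Lambda}gJ(g)\Psi(g)$.*
3. *If $X=\infty$, the total weight $H$ of tails is finite. Moreover $\sum_{n\le N}i_n=o(N)$, where $i_n$ is the weight of the $n$-step walks such that neither $\omega$ nor $-\omega$ has a renewal time.*

**Proof.** Give a rooted tree of chords the weight $\prod_{\text{edges}}E\prod_{\text{non-roots}}e^\kappa\xi$. By induction on the depth, using $1+u\le e^u$ and (4.3), the trees rooted at $c$ have total weight at most $\Psi(|c|)$.

Below we always choose a spanning tree that contains a spanning forest of the closeness graph. It has at least $k'/2$ close edges, so its edge weights absorb the factor $b_I^{-k'}$ of Lemma 4.2.

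For point 2, root the tree at a longest chord and fix the position of that chord. The set $\mathcal K$ determines the ends of the bridge. Apply (4.1) and Lemma 4.2. The first bound follows from $s\le kg$, and the second from
$$s\le g\exp\Big(\sum_{c\ne c_0}|c|/g\Big).$$

For a general walk from $0$ to $y$, add a root joined to every chord covering $0$ or $y$. A spanning tree splits into a forest attached at $0$ and a forest attached at $y$. Record the second forest relative to $y$. The sum over all such pairs of forests, including the factor $e^{\kappa k}$, is at most
$$\exp\Big(2\sum_g(g-1)e^\kappa\xi(g)\Psi(g)\Big)\le C.\tag{4.4}$$

Each forest, together with its end of the walk, supplies an odd number of the points $p_i$. Hence some rod joins a point of the first group to a point of the second. There are at most $(2k+1)^2$ choices for these two points, and the signed length of that rod then determines $y$.

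Sum over the bridge on this rod, and apply Lemma 4.2 to the other rods. If $s\le R$, this sum is at most $2N(R+1)$. This proves point 1. If instead $|\omega|\le N$, the sum is at most $2(N+1)$, since bridges with a given number of steps have weight at most $1$.

For point 3, take $y>0$. An uncovered site of $[0,y]$ is visited at a renewal time. So, by Lemma 4.1, a tail starts at the first site to the left of $y$ not covered by $\mathcal K$. Its start is thus determined by the forest at $y$, and (4.4) gives $H<\infty$.

Similarly, if there is no renewal time, then $\mathcal K$ covers $[0,y]$. Each pair of forests then allows only finitely many $y$, so its contribution is bounded in $N$. Dominated convergence gives $\sum_{n\le N}i_n=o(N)$. ∎

### 4.2 The limiting law

**Theorem 4.4.** *If (4.3) holds with $X=\infty$ and $J(1)>0$, the model is ballistic. The weights $w$ form a probability on irreducible bridges, with finite mean width $\bar m$ and finite mean number of steps $\bar n$. Furthermore*
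$$v=\bar m/\bar n,\qquad a_n\to2H^2/\bar n.$$
*Under $Q$, the path is $\pm(\mathsf t^*\circ\beta_1\circ\beta_2\circ\cdots)$. The sign is fair, the tail $\mathsf t$ has law $w/H$, the irreducible bridges $\beta_i$ have law $w$, and all are independent.*

**Proof.** If irreducible bridges had total weight less than $1$, the walks with a renewal time would have finite total weight. Proposition 4.3(3) would then contradict $a_n\ge1$. Proposition 4.3(2) gives $\bar n\le\bar m<\infty$.

By the renewal theorem, the weight of $n$-step bridges tends to $1/\bar n$. Since $H<\infty$, the decomposition $\pm(\mathsf t^*\circ\beta\circ\mathsf t')$ gives $a_n-i_n\to2H^2/\bar n$. It also gives the stated local limit for these walks. The law of large numbers holds for them too, because conditioning on a renewal at a given time is conditioning on an event of probability bounded below.

It remains to prove $i_n\to0$. Fix a small $\epsilon>0$. Call an $n$-step walk *regular* if, after a possible change of sign, $|\omega_i-vi|\le\epsilon n$ for all $i$ and there is a renewal time within $\epsilon n$ of $n/2$. The weight $d_n$ of irregular walks satisfies $\sum_{n\le N}d_n=o(N)$.

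Let $j\le\epsilon n$. If both the first and the last $n-j$ steps of a walk are regular, the middle renewal time of the first part is a renewal time of the whole walk. Hence $i_n\le2a_jd_{n-j}$, and
$$i_n\sum_{j\le\epsilon n}a_j^{-1}=o(n).$$
Since $\sum_{j\le n}a_j=O(n)$, the Cauchy–Schwarz inequality bounds the sum on the left below by $cn$. Thus $i_n\to0$.

Finally, $\chi(R)\asymp R$ follows from (3.5) and Proposition 4.3(1). ∎

**Proof of Theorem 1.2.** By (3.3), $\mu(\infty)\le E|X_1|-1<1/(2e)$. Take $I=0$ and $\Psi\equiv e$. The left side of (4.3) is at most $2e^{1+\kappa}\mu(\infty)$, which is less than $1$ for small $\kappa$. ∎

## 5 The flow at small amplitude

Consider a sequence as in Theorem 1.1, and put $\varepsilon=\alpha-1$. Write $J(1)=z$, so that $J(g)=z\lambda g^{-1-\alpha}$ for $g\ge2$.

We have $1-4\lambda\le z\le1$. Indeed, runs of unit steps have total weight at most $2/(1-z)$, and non-unit steps have total weight at most $2\lambda$. The product must be at least $1$, since $\sum a_n=\infty$. It follows that $\mu(\infty)\to\theta$.

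If $\theta=0$, the proof of Theorem 1.2 applies with uniform constants. Proposition 4.3(2) then gives $1\le v\le\bar m\to1$. From now on, assume $\theta>0$, so that $\varepsilon\to0$.

Put $\Lambda=\lambda^{-1/2}$ and $x(t)=\min\{g:\mu(g)\ge t\}$. For fixed $0<t<t'<\theta$,
$$x(t)\to\infty,\qquad x(t)^{-\varepsilon}\to1-t/\theta,\qquad x(t')/x(t)\ge e^{c/\lambda}.\tag{5.1}$$
We also have, uniformly in $x$,
$$x\sum_{g\ge x\vee2}J(g)+\frac1x\sum_{2\le g\le x}g^2J(g)=O(\lambda).\tag{5.2}$$

It suffices to prove Theorem 1.1 along a further subsequence of any subsequence. By Helly's theorem, we may assume that $m(x(t))$ converges to $\mathbf m(t)$, and that the weight of tails of span at most $x(t)$ converges to $\mathbf h(t)$. Both limits are nondecreasing functions from $(0,\theta)$ to $[1,\infty]$.

**Theorem 5.1.** *For $0<t<\theta\wedge1$, we have $\mathbf m(t)=1/(1-t)$ and $\mathbf h(t)\ge1/(1-t)$.*

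Put $t_*=\sup\{t<\theta\wedge1:\mathbf m(t)<\infty\}$, with $\sup\emptyset=0$. We need three lemmas.

**Lemma 5.2.** *For $t<t_*$, we have $2\int_0^t\mathbf m^{-1}<1$. With $S(t)=(1-2\int_0^t\mathbf m^{-1})^{-1}$,*
$$\mathbf h(t)^2\ge S(t),\qquad\mathbf m(t)\ge1+\int_0^t\mathbf h^2.$$

**Proof.** Let $t<t'<t_*$, $x=x(t)$ and $x'=x(t')$. We use tails of span at most $x$ and steps $g\in[\Lambda x,x'/2]$.

The walks
$$\mathsf t_1\oplus_g\mathsf t_2^*\tag{5.3}$$
are distinct irreducible bridges. Their widths and their central gaps are $(1+o(1))g$. Therefore
$$\mathbf m(t')\ge\mathbf m(t)+\mathbf h(t)^2(t'-t).$$
In particular, $\mathbf h$ is finite below $t_*$.

Next consider $\mathsf t_1\oplus_g\big(-(\mathsf t_2^*\circ\beta\circ\mathsf t_3)\big)$, where the bridge $\beta$ has width in $[1,g-3x)$. The displayed step is a cut step. It is the last one, because the following part ends below its start. These walks are distinct tails with spans in $(x,x']$. By (3.5),
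$$\mathbf h(t')\ge\mathbf h(t)+\mathbf h(t)^3(t'-t)/\mathbf m(t').$$

Summing over fine partitions gives the bound on $\mathbf m$. It also gives $\mathbf h\ge y$, where $y(t)=1+\int_0^t\mathbf h^3/\mathbf m$. Since $y'\ge y^3/\mathbf m$ almost everywhere, $0<y^{-2}\le1-2\int_0^t\mathbf m^{-1}$. ∎

**Lemma 5.3.** *If $t<t'<t_*$, then $\limsup\ \sup_{\ell\ge x(t')}B(\ell)\le1/\mathbf m(t)$.*

**Proof.** Put $x=x(t)$ and $x'=x(t')$. In the renewal process, wait for the first irreducible bridge that is a single step of length $g\in[\Lambda x,2\Lambda x]$. Each trial succeeds with probability $p\ge c\lambda(\Lambda x)^{-\alpha}$.

Let $\Sigma$ be the total width before this step. By Wald's identity and (5.1),
$$P(\Sigma>x'/2)\le\frac{2m(x')}{px'}\to0.$$
Hence, uniformly in $\ell\ge x'-x$,
$$B(\ell)=E[B(\ell-\Sigma-g);\ \Sigma\le x'/2]+o(1).$$

The variable $g$ is independent of $\Sigma$. Shifting it by at most $x$ changes its law by $O(1/\Lambda)$ in total variation. Thus $B(\ell-i)=B(\ell)+o(1)$ uniformly for $\ell\ge x'$ and $0\le i\le x$. Now (3.4) gives $1\ge m(x)(B(\ell)-o(1))$. ∎

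Fix $0<t_1<\dots<t_I<t_*$ and put $x_i=x(t_i)$. By Lemma 5.3, condition (4.2) eventually holds with fixed numbers $b_i$. Let $\mathbf b$ be the step function equal to $1$ before $t_1$, to $b_i$ on $[t_i,t_{i+1})$, and to $b_I$ from $t_I$ on. Since $1/\mathbf m$ is monotone, we can make $\mathbf b$ arbitrarily close to $1/\mathbf m$ in $L^1(0,t_*)$. If $t_*=0$, take $I=0$.

**Lemma 5.4.** *Let $u\le1$ satisfy $2\int_0^u\mathbf b<1$. Take $X=x(u)$ if $u<\theta$, and $X=\infty$ if $u=\theta$. Then (4.3) eventually holds, with uniform constants. Moreover, for $t\le u$,*
$$\limsup\sum w(\beta)s(\beta)\le1+\int_0^t\Big(1-2\int_0^{t'}\mathbf b\Big)^{-1}dt'.\tag{5.4}$$
*The sum is over irreducible bridges with steps of length at most $x(t)$, where $x(\theta)=\infty$.*

**Proof.** For small $\kappa_0>0$, put
$$\psi(t)=\Big(1-\kappa_0-2\int_0^t\mathbf b\Big)^{-1},\qquad\Psi(g)=\psi(\mu(g)).$$
Consider the left side of (4.3), without the factor $e^\kappa$, for $|c|=g$.

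By (5.2), close chords contribute $O(\Lambda\lambda)$, and crossing chords longer than $g$ contribute $O(\lambda)$. The other crossing chords contribute
$$2\sum_{g'\le g}(g'-1)\xi(g')\Psi(g')=2\int_0^{\mu(g)}\mathbf b\psi+o(1)=\log\Psi(g)+\log(1-\kappa_0)+o(1).$$
This is uniform in $g$, because the jumps of $\mu$ are $O(\lambda)$ and $\mu(\Lambda x_i)\to t_i$. So (4.3) holds for some fixed $\kappa>0$.

By (5.2), the factor $e^{|c'|/g}1_{\{|c'|\le g\}}$ in Proposition 4.3(2) adds only $o(1)$ to these sums. The sharper bound there therefore applies. Sum it over $g$, add the unit step, and let $\kappa_0\downarrow0$. ∎

**Proof of Theorem 5.1.** Let $t<u<t_*$, $x=x(t)$ and $X=x(u)$. By Lemma 5.2, we may apply Lemma 5.4. Split $m(x)$ according to the longest step of the irreducible bridge.

* Longest steps at most $x$ are covered by (5.4).
* Longest steps in $(x,X]$ contribute $O(x\sum_{g>x}J(g))=o(1)$, by Proposition 4.3(2) and $s\ge g$.
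* The remainder, including any missing mass, is at most $xP(W>X)\le xm(X)/X=o(1)$.

Letting $\mathbf b$ approach $1/\mathbf m$ gives $\mathbf m(t)\le1+\int_0^tS$. Lemma 5.2 gives the opposite inequality. Thus $(1/\mathbf m')'=-2/\mathbf m$, with $\mathbf m(0+)=\mathbf m'(0+)=1$. The unique solution is $\mathbf m(t)=1/(1-t)$. Then $\mathbf h^2\ge S=(1-t)^{-2}$.

Suppose that $t_*<\theta\wedge1$. Then $2\int_0^{t_*}\mathbf m^{-1}=1-(1-t_*)^2<1$. So Lemma 5.4 applies for some $u\in(t_*,\theta\wedge1)$.

Put $X=x(u)$. The functions $f_{X/4}$ are uniformly bounded, by (5.2) and $\mu(X)\le2$. Hence (3.2) gives $\chi(X)\ge cX$. Proposition 4.3(1) and (3.5) now give $m(X)=O(1)$, which contradicts $u>t_*$. ∎

**Proof of Theorem 1.1(1).** Let $0<\theta<1$. Then $2\int_0^\theta\mathbf m^{-1}<1$, so Lemma 5.4 applies with $u=\theta$. By Theorem 4.4, the model is eventually ballistic. By (5.4) and Theorem 5.1, $\bar m\to1/(1-\theta)$.

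The difference $\bar m-\bar n$ is the mean number of unvisited sites in an irreducible bridge. Counting the central gaps in (5.3) over a fine partition gives
$$\liminf(\bar m-\bar n)\ge\int_0^\theta\mathbf h^2\ge\frac1{1-\theta}-1.$$
Since $\bar n\ge1$, we get $\bar n\to1$, and so $v\to1/(1-\theta)$. ∎

## 6 The long-range phase

### 6.1 A criterion

Put $\zeta=1/100$. For a walk $\pi$, define
$$\rho(\pi)=\begin{cases}1&\text{if $\pi$ ends above its start and }\Delta\le\zeta s,\\ \zeta&\text{if $\pi$ ends above its start and }\Delta>\zeta s,\\0&\text{otherwise.}\end{cases}$$
For $a>0$ and $\alpha=1+\varepsilon\ge1$, set
$$Y[u,v)=a\sum_{u\le s<v}\rho\,w\,s^{-\alpha},\qquad M(r)=\sum_{1\le g\le r}gJ(g).$$

**Theorem 6.1.** *Consider a sequence of models, with parameters $a,\alpha,\delta$ and $r_-\le r_0$. Suppose that $\delta\to0$, $\varepsilon=o(\delta)$, $r_-\to\infty$, and $J(g)=(1+o(1))ag^{-1-\alpha}$ uniformly for $g\ge r_-$. Put $T=\delta^{-1/2}$, and assume*
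$$\frac{M(r_-)}{1+Y[Tr_-,r_0)}+M(r_0)-M(r_-)=o\Big(\frac{ar_0^{-\varepsilon}}\delta\Big).\tag{6.1}$$
*Then all but finitely many of the models are long-range.*

Put $r_k=r_0e^{kT}$. We shall prove by induction that, far enough along the sequence,
$$Y[r_k,r_{k+1})\ge\delta T\qquad\text{for all }k\ge0.\tag{6.2}$$
This gives $\chi(r_{k+1})\ge\delta Tr_k^\alpha/a$. Together with (3.1), it proves the theorem.

Fix $k\ge0$ and assume (6.2) for all smaller indices. Write
$$r=r_k,\qquad K=\delta r^\varepsilon/a,\qquad\mathcal I=[e^{-0.99T}/r,\ e^{-0.01T}/r].$$
All terms $o(1)$ below are uniform in $k$. The induction hypothesis implies
$$Y[u,v)\ge\delta\log(v/u)-2\delta T\qquad(u\ge r_0,\ v\le r).\tag{6.3}$$

### 6.2 The law of the overshoot

For $q\in\mathcal I$ and $r\le\ell\le\infty$, consider the measure
$$\nu=w\,e^{-qs}1_{\{\Delta\le\ell\}}.$$
It is invariant under $*$, and its total mass $G$ is finite by (3.1). Put
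$$A(v)=\nu(O<v),\qquad F(t)=\delta\int_{r_0}^tA(v)\frac{dv}v\quad(r_0\le t\le r).$$

If $\omega$ has a cut step, write the part after its last cut step as $-\pi$, and set $V_t(\omega)=\rho(\pi)1_{\{s(\pi)\ge Tt\}}$. Otherwise set $V_t(\omega)=0$.

**Lemma 6.2.** *Uniformly in $q$, $\ell$ and $r_0\le t\le t'\le r$,*
$$\nu(V_t;\,O<t')\ge(1-o(1))(F(t')-F(t))-o(1)A(t').\tag{6.4}$$
*In particular, $F(t)\le(1+o(1))A(t)$. Let $\phi$ take values in $[0,1]$ and be nondecreasing on $[r_0,r]$. Then*
$$\sum_{g\ge1}J(g)\min(g,re^T)A(g)\phi(g)\le\frac1K\Big(\int_{r_0}^r\phi\,dF+o(G)\Big).\tag{6.5}$$

**Proof.** Take $\sigma$ in the support of $\nu$, and $u\ge O(\sigma)\vee r_-$. Form $\sigma\oplus_g(-\pi)$, where
$$\rho(\pi)>0,\qquad Tu\le s(\pi)<t',\qquad O(\sigma)+s(\pi)<g\le Tr.$$
The joining step is the last cut step, so the construction is injective. The new walk has drawdown at most $\ell$ and overshoot less than $t'$. Its span exceeds $s(\sigma)$ by at most $(T+1)r=o(1/q)$.

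The allowed steps $g$ have total weight at least $(1-o(1))a\,s(\pi)^{-\alpha}$. Hence the new walks, weighted by $\rho(\pi)$, have mass at least
$$(1-o(1))\,\nu(\sigma)\,Y[Tu,t').\tag{6.6}$$
Choose $u=t\vee O(\sigma)$, sum over $O(\sigma)<t'$, and use (6.3). This gives (6.4).

Taking $t=r_0$ gives $F\le(1+o(1))A$. Therefore $vF'(v)\ge\delta F(v)/2$, and
$$F(v)\le F(r)(v/r)^{\delta/2}.\tag{6.7}$$

We split the sum in (6.5) into three ranges.

*The range $g\le r_0$.* Apply (6.6) with $u=r_-$ and $t'=r_0$. It gives $A(r_-)\le3A(r_0)/(1+Y[Tr_-,r_0))$. By (6.1), this range contributes $o(1)(r/r_0)^\varepsilon A(r_0)/K$.

Moreover, $(r/r_0)^\varepsilon A(r_0)=O(G)$. This is immediate if $r\le r_0e^{1/\delta}$. Otherwise it follows from $A(r_0)\le F(r_0e^{1/\delta})$ and (6.7).

*The range $r_0<g\le r-1$.* Comparison with an integral bounds its contribution by
$$\frac{1+o(1)}K\int_{r_0}^r(r/v)^\varepsilon\phi(v)\,dF(v).$$
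By integration by parts and (6.7),
$$\int_{r_0}^r\big((r/v)^\varepsilon-1\big)\,dF(v)\le\frac{\varepsilon F(r)}{\delta/2-\varepsilon}=o(G).$$

*The remaining range.* Here we use
$$\sum_{g>r_0\vee(r-1)}J(g)\min(g,re^T)=O(ar^{-\varepsilon}T)=o(1/K).\tag{6.8}$$
∎

For the $i$-th step of a walk, write $\omega=\sigma_i\oplus_{g_i}\tau_i$. The running maximum increases at this step by $y_i=(g_i-O(\sigma_i))_+$.

**Lemma 6.3.** *If $T\ge1/\zeta$, then $\sum_{i:\,y_i>0}y_iV_{g_i}(\tau_i^*)\le3\zeta s(\omega)$.*

**Proof.** The terms with $V=\zeta$ contribute at most $\zeta s$.

Consider a term with $V=1$, and let $\upsilon$ be the part of $\tau_i$ before its first cut step. Then $g_i\le s(\upsilon)/T$, and $\upsilon$ rises at most $\zeta s(\upsilon)$ above its start.

The cut steps of $\omega$ divide it into blocks that occupy disjoint intervals. Since $\tau_i$ starts at a new maximum, its cut steps are exactly the cut steps of $\omega$ after step $i$. So $\upsilon$ is a final part of a block, and it contains the top of that block.

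Let the block have span $s'$. The interval gained by the maximum at step $i$ lies within $(\zeta+1/T)s'$ below the top of the block. These intervals are disjoint for different $i$. Summing over blocks gives at most $(\zeta+1/T)s$. ∎

### 6.3 Proof of Theorem 6.1

Suppose that $Y[r,re^T)<\delta T$. Since $\varepsilon T\to0$,
$$\sum_{r\le s<re^T}\frac{\rho w}s\le(1+o(1))KT.\tag{6.9}$$

Walks with other spans are negligible:
$$\sum_{s\notin[r,re^T)}w\int_{\mathcal I}e^{-qs}\,dq=O(e^{-T/100}K/\delta)=o(K).\tag{6.10}$$
To check this, note that (3.1) gives $\chi(u)\le Cu^\alpha/a$ for $u\ge r$. For $s<r$, bound the integral by $\max\mathcal I$. For $s\ge re^T$, bound it by $1/(s^2\min\mathcal I)$ and sum dyadically.

In what follows, $c_i$ and $C_i$ are positive absolute constants.

**Step 1: gaps have positive density.** By (6.9), (6.10) and reflection, $\int_{\mathcal I}\sum we^{-qs}\,dq=O(KT)$. Average over $\log q$ in the lowest part of $\mathcal I$, and write $q=1/(2R)$. We find $R\in\frac12[re^{0.98T},re^{0.99T}]$ with
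$$\sum we^{-s/(2R)}\le C_1KR.$$
Take $\nu=we^{-s/R}$. Then $G\le C_1KR$ and $\nu(s)\le C_1KR^2$.

Put $\Phi=\nu(f_R(O))$. By (3.2) and (6.5),
$$e^{-4}R/2\le\Phi\le\frac{F(r)+o(G)}K.$$
Thus $F(r)\ge KR/120$ and $\Phi\le2C_1R$.

Let $\Gamma(\omega)\subset\mathbb R$ be the union, over all cut steps, of the intervals $[\max(\text{past}),\min(\text{future}))$. For $v\in[r_0,r]$, join a walk with $O<v$ to a walk with $U<v$ by the step $\lceil4v\rceil$. Its gap is at least half its length. Summing these contributions gives
$$\nu(|\Gamma|)\ge\frac{1/2-o(1)}K\int_{r_0}^rA\,dF\ge\frac{1/4-o(1)}KF(r)^2\ge c_1KR^2.$$

**Step 2: long walks with small drawdown.** Let $L$ be a large integer, to be fixed in Step 4. Partition $\mathbb R$ into nested half-open intervals of lengths $\ell_j=RL^{-j}$. Let $p_j$ be the function that equals, on each interval of generation $j$, the density of $\Gamma$ in that interval.

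By orthogonality, $\sum_j\int(p_j-p_{j-1})^2\le s$. Also $\int p_0^2\ge|\Gamma|^2/(s+2R)$. The Cauchy–Schwarz inequality therefore gives $\nu(\int p_0^2)\ge c_2KR^2$.

Call an interval of generation $j-1$ *full* if all its $L$ children meet $\Gamma$. Put $P_j=\sum_{I\text{ full}}|\Gamma\cap I|^2$. An interval that is not full has a child on which $p_j=0$. Hence
$$P_j/\ell_{j-1}\ge\int p_0^2-L\int(p_j-p_{j-1})^2.$$
So, for all but at most $2LC_1/c_2$ values of $j$,
$$\nu(P_j)\ge\tfrac12c_2KR^2\ell_{j-1}.$$
Call such a $j\ge1$ *good* if also $\ell_j\ge re^{T/100}$. For fixed $L$, there are at least $(0.97-o(1))T/\log L$ good indices.

Fix a good $j$. The quantity $P_j$ measures pairs of points of $\Gamma$ in a common full interval. Pairs in the same gap contribute at most
$$rG\Phi+G^2\ell_{j-1}\,o(1/K)=o(KR^2\ell_{j-1}).$$
The two terms come from steps $g\le r$ and $g>r$, and the second uses (6.8).

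For a pair in different gaps, the walk between the two cut steps has span at most $\ell_{j-1}$. Its drawdown is at most $2\ell_j$, because no descent crosses a point of $\Gamma$.

Each outer part, with its joining step and the choice of a point in the gap, contributes at most $\Phi$. Indeed, spans and gaps add up, and a gap of length $y$ carries the factor $ye^{-y/R}\le y\wedge R$. We conclude that
$$\sum_{\Delta\le2\ell_j,\ s\le\ell_{j-1}}w\ge c_3K\ell_{j-1},\tag{6.11}$$
where $c_3$ does not depend on $L$.

**Step 3: a differential inequality.** Fix a good $j$ and put $\ell=2\ell_j$. We now use $\nu=we^{-qs}1_{\{\Delta\le\ell\}}$, with total mass $G(q)$, for $1/\ell_{j-1}\le q\le\zeta^2/(2\ell)$. These values of $q$ lie in $\mathcal I$.

We have $s\le\ell+\sum_iy_i$. By Lemma 6.3,
$$(1-3\zeta)s\le\ell+\sum_{i:\,y_i>0}y_i\big(1-V_{g_i}(\tau_i^*)\big).$$
Both $\sigma_i$ and $\tau_i$ have drawdown at most $\ell$. Comparing displacements gives $s(\omega)\ge s(\sigma_i)+g_i+s(\tau_i)-4\ell$. Drop the mutual avoidance of $\sigma_i$ and $\tau_i$ to obtain
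$$-(1-3\zeta)G'\le\ell G+e^{4q\ell}\sum_{g\ge1}J(g)\,ge^{-qg}A(g)\big(G-\nu(V_g)\big).$$

For $r_0\le g\le r$, (6.4) gives $G-\nu(V_g)\le G-F(r)+F(g)+o(G)$. By (6.5), the last sum is at most
$$\frac1K\Big(GF(r)-\frac12F(r)^2+o(G^2)\Big)\le\Big(\frac12+o(1)\Big)\frac{G^2}K.$$
Since $\zeta=1/100$, it follows that
$$-G'\le2\ell G+0.52\,G^2/K.\tag{6.12}$$

By (6.11), $G(1/\ell_{j-1})\ge c_3K\ell_{j-1}/e$. Integrating the resulting linear inequality for $1/G$ gives
$$\frac K{G(q)}\le e^{\zeta^2}\Big(\frac e{c_3\ell_{j-1}}+0.52\,q\Big).$$
Hence, for some $C_2\ge1$ independent of $L$,
$$G(q)\ge\frac{1.8K}q\qquad\text{on }\mathcal I_j=\Big[\frac{C_2}{\ell_{j-1}},\frac{\zeta^2}{4\ell_j}\Big].$$

**Step 4: the contradiction.** Fix $L$ so large that each $\mathcal I_j$ has logarithmic length at least $0.9\log L$. Since $1.8\times0.9\times0.97>1.5$,
$$\sum_{j\text{ good}}\int_{\mathcal I_j}\sum_{\Delta\le2\ell_j}we^{-qs}\,dq\ge1.5\,KT.\tag{6.13}$$

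The intervals $\mathcal I_j$ are disjoint. A nontrivial walk with $\Delta\le\zeta s$ has $\rho=1$, and it contributes at most $w/s$ to (6.13).

A walk with $\Delta>\zeta s$ occurs only for indices with $2\ell_j>\zeta s$. For these indices, $\mathcal I_j\subset[0,\zeta/(2s)]$. Such a walk therefore contributes at most $\zeta w/(2s)$.

By reflection, (6.9) and (6.10), the left side of (6.13) is at most $(1+\zeta+o(1))KT$. This is a contradiction, and (6.2) follows. ∎

### 6.4 Applications

**Proof of Theorem 1.1(2).** Use the notation of Section 5, with $a=z\lambda$, and put $u_i=1-2^{-i}$.

Consider the walks $\mathsf t^*\circ\beta\circ\mathsf t'$ whose tails have span at most $x(u_i)$ and whose bridge has width in $[\Lambda x(u_i),x(u_{i+1})/2)$. Their span is $1+o(1)$ times that width. Summation by parts and (3.5) show that, over this range of widths,
$$a\sum_\ell B(\ell)\ell^{-\alpha}\ge\frac{u_{i+1}-u_i}{\mathbf m(u_{i+1})}-o(1).$$
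By Theorem 5.1,
$$\liminf Y\big[\Lambda x(u_i),x(u_{i+1})\big)\ge\zeta\,\mathbf h(u_i)^2\,\frac{u_{i+1}-u_i}{\mathbf m(u_{i+1})}\ge\frac\zeta4.$$

Take $r_-=x(u_i)$ and $r_0=x(u_{2i})$, with $i\to\infty$ sufficiently slowly. Then $M(r_-)$ is bounded, $M(r_0)-M(r_-)\to0$, and $Y[\Lambda r_-,r_0)\to\infty$. Consequently
$$\varrho:=\lambda+\frac{M(r_-)}{1+Y[\Lambda r_-,r_0)}+M(r_0)-M(r_-)\to0.$$
Since $\theta>1$, (5.1) shows that $r_0^{-\varepsilon}$ is bounded below.

Put $\delta=\lambda/\sqrt\varrho$. Then $\delta\to0$, $\varepsilon=o(\delta)$ and $T\le\Lambda$. The left side of (6.1) is at most $\varrho$, whereas $ar_0^{-\varepsilon}/\delta\ge c\sqrt\varrho$. Theorem 6.1 applies. ∎

**Proof of Corollary 1.3.** Put $\Pi_n=\Gamma(n-\alpha/2)/\Gamma(n+\alpha/2)$. Two telescoping sums give, for $\alpha>1$,
$$P(|X_1|\ge n)=\frac{\Pi_n}{\Pi_1},\qquad E|X_1|-1=\frac{2-\alpha}{2(\alpha-1)}.$$
Theorem 1.2 yields the first assertion.

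For the second, take any sequence $\alpha\to1$ with $\alpha\ge1$. By Stirling's formula, $J(g)\sim ag^{-1-\alpha}$ uniformly as $g\to\infty$, with $a$ bounded above and below. Choose $\delta\to0$ with $\delta^2\ge\varepsilon$, and take $r_-=r_0=1/\delta$. Then $r_0^{-\varepsilon}\to1$ and $M(r_0)=O(\log(1/\delta))$. So (6.1) holds, and Theorem 6.1 applies. ∎

## 7 Further developments

1. We have not proved monotonicity in $\alpha$ or $\lambda$. Theorem 1.1 confines the crossover to a window of width $o(\lambda)$. It does not show that this window contains a single transition.
2. In the long-range phase we determine the order of $\chi(R)$. The typical size of a walk with a fixed number of steps, and the convergence of $Q_n$, are not obtained.
3. For the fractional Laplacian, the number $\alpha_0$ given by the proof is extremely close to $1$. The position of the crossover between $\alpha_0$ and $(2e+1)/(e+1)$ remains open.

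## References

[1] M. Aizenman and C. M. Newman. Tree graph inequalities and critical behavior in percolation models. *J. Stat. Phys.* 36 (1984), 107–143.

[2] L.-C. Chen and A. Sakai. Critical two-point functions for long-range statistical-mechanical models in high dimensions. *Ann. Probab.* 43 (2015), 639–681.

[3] H. Duminil-Copin and V. Tassion. A new proof of the sharpness of the phase transition for Bernoulli percolation and the Ising model. *Comm. Math. Phys.* 343 (2016), 725–745.

[4] M. E. Fisher, S.-k. Ma and B. G. Nickel. Critical exponents for long-range interactions. *Phys. Rev. Lett.* 29 (1972), 917.

[5] P. Grassberger. Critical exponents of self-avoiding Lévy flights. *J. Phys. A* 18 (1985), L463.

[6] J. W. Halley and H. Nakanishi. *Phys. Rev. Lett.* 55 (1985), 551.

[7] M. Heydenreich. Long-range self-avoiding walk converges to $\alpha$-stable processes. *Ann. Inst. H. Poincaré Probab. Statist.* 47 (2011), 20–42.

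[8] H. Kesten. On the number of self-avoiding walks. *J. Math. Phys.* 4 (1963), 960–969.

[9] W. König. The drift of a one-dimensional self-avoiding random walk. *Probab. Theory Related Fields* 96 (1993), 521–543.

[10] R. Kotecký and D. Preiss. Cluster expansion for abstract polymer models. *Comm. Math. Phys.* 103 (1986), 491–498.

[11] E. H. Lieb. A refinement of Simon's correlation inequality. *Comm. Math. Phys.* 77 (1980), 127–135.

[12] M. Lohmann, G. Slade and B. C. Wallace. Critical two-point function for long-range $O(n)$ models below the upper critical dimension. *J. Stat. Phys.* 169 (2017), 1132–1161.

[13] N. Madras and G. Slade. *The Self-Avoiding Walk.* Birkhäuser, 1993.

[14] J. Sak. Recursion relations and fixed points for ferromagnets with long-range interactions. *Phys. Rev. B* 8 (1973), 281.

[15] M. Sarkar, N. Defenu and T. Enss. Long range to short range crossover in one dimension. arXiv:2507.08092.

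[16] B. Simon. Correlation inequalities and the decay of correlations in ferromagnets. *Comm. Math. Phys.* 77 (1980), 111–126.

[17] G. Slade. Critical exponents for long-range $O(n)$ models below the upper critical dimension. *Comm. Math. Phys.* 358 (2018), 343–436.

[18] J. Zhou, Z. Liu, P. Hou, Z. Fan and Y. Deng. Long-range self-avoiding walk in one dimension: a Monte Carlo study. arXiv:2609.23346.
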